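\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheoremstyle{runin}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{runin}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\begin{center}
{\LARGE\bf Hermitian structures on suspensions\\[2mm] via fibre integrals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\small
\begin{minipage}[t]{0.85\linewidth}
{\bf Abstract}. Fino, Grantcharov and Verbitsky proved that the suspension of a hyperbolic automorphism of a hyperk\"ahler manifold carries strongly positive $dd^c$-exact currents, and hence has no pluriclosed, astheno-K\"ahler or $k$-pluriclosed metric. Their argument rests on the Green currents of Cantat, Dinh and Sibony. We give an elementary proof which uses no invariant current. The metrics are excluded by Liouville's theorem applied to a fibre integral, and the exact currents come from the second difference of the same integral. Extending a construction of Fei, we also obtain their theorem on balanced suspensions from a single formula.
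\end{minipage}}
\end{center}

\tableofcontents

\section{Introduction}

Suspensions are among the simplest sources of compact non-K\"ahler manifolds, and they make good test cases for questions about special Hermitian metrics. They appear in the work of Magn\'usson \cite{Mag} and of Qin and Wang \cite{QW}. Their metrics were studied by Fino, Grantcharov and Verbitsky in \cite{FGV}.

Let $f$ be an automorphism of a compact complex manifold $M$ of dimension $n$. Its suspension $S(f)$ is the quotient of $M\times\C$ by the two maps
$$
(x,z)\mapsto (f(x),z+1),\qquad (x,z)\mapsto (x,z+i).
$$
Toric suspensions are defined in the same way from several commuting automorphisms.

There are two main theorems in \cite{FGV}; we follow the numbering of the arXiv version. Theorem 4.2 produces a balanced metric on a suspension when the fibre is balanced and the monodromy preserves a volume form. It is deduced from Michelsohn's theorem on fibrations \cite{Mic}. Theorem 5.8, the deeper of the two, produces strongly positive $dd^c$-exact currents on $S(f)$ when $M$ is hyperk\"ahler and $f$ is hyperbolic. The absence of $k$-pluriclosed metrics is its Corollary 5.9. The proof uses the description in \cite{BKLV} of the action of $f$ on the higher cohomology of $M$, and the Green currents given by the theory of super-potentials \cite{Ca,DS2}. These currents are then spread over $S(f)$ by means of a flat line bundle.

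The purpose of this note is to prove Theorem 5.8 and its corollary without these tools. Let $\omega$ be a K\"ahler form on $M$, and let $U$ be a strictly positive $(k,k)$-form on $S(f)$. Consider the function
$$
I_U(z)=\int_{M\times\{z\}}\omega^{n-k}\wedge U,\qquad z\in\C .
$$
If $dd^cU=0$, it is positive and harmonic, hence constant. But Fujiki's relation shows that it grows exponentially along the integers. This contradiction excludes the metrics. Integrating the Laplacian of $I_U$ against the function $\max(N-|\operatorname{Re}z|,0)$ and letting $N\to\infty$ gives the currents. Besides the basic properties of the Bogomolov-Beauville-Fujiki form, we need only Stokes' theorem and the Banach-Alaoglu theorem.

Several ingredients have precedents. Ivashkovich \cite{Iv} used pluriharmonicity to control the volume of cycles in a pluriclosed manifold, and a related argument appears in \cite{Ve}. The growth rates we need were found by Oguiso \cite{Og}; we recompute them in a few lines. Taking limits of normalized pull-backs is standard in complex dynamics \cite{Ca,DS1}, where one goes on to make the limit an eigenvector of $f^*$. That step is not needed here. For the balanced theorem, the idea of the proof below is due to Fei \cite[Proposition 3.4]{Fei}. He treats one automorphism preserving the volume form of a balanced metric, and our contribution is only to extend his construction to the full statement.

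Section \ref{sec:hk} contains the growth estimate, and Section \ref{sec:susp} fixes the conventions on suspensions and positivity. Balanced metrics are constructed in Section \ref{sec:bal}. In Section \ref{sec:cur}, which is independent of Section \ref{sec:bal}, we prove the main theorem and its corollary. Finally, Section \ref{sec:other} shows that the Liouville argument also applies to parabolic automorphisms and to arbitrary K\"ahler fibres.

\section{Hyperk\"ahler manifolds and the growth of degrees}\label{sec:hk}

Throughout, $M$ is a compact connected complex manifold of complex dimension $n$.

\subsection{The Fujiki relation}

\begin{definition}
We call $M$ {\bf hyperk\"ahler} if it is K\"ahler, simply connected, and $H^{2,0}(M)$ is spanned by a holomorphic symplectic form. In particular, $n$ is even.
\end{definition}

This is the maximal holonomy convention of \cite{FGV}. We use one classical result about such manifolds.

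\begin{theorem}[Beauville \cite{Bea}, Fujiki \cite{Fu}]
Let $M$ be hyperk\"ahler. There are a constant $c>0$ and an $\Aut(M)$-invariant symmetric bilinear form $q$ on $H^{1,1}(M,\R)$, of signature $(1,h^{1,1}-1)$ and positive on K\"ahler classes, such that
\begin{equation}\label{eq:fujiki}
\int_M\eta^n=c\,q(\eta,\eta)^{n/2}\qquad\text{for all }\eta\in H^{1,1}(M,\R).
\end{equation}
\end{theorem}

\subsection{Degrees of a hyperbolic automorphism}

\begin{definition}
An automorphism $f$ of a hyperk\"ahler manifold is {\bf hyperbolic} if $f^*$ has a real eigenvalue $\lambda>1$ on $H^{1,1}(M,\R)$.
\end{definition}

In this case $\lambda^{-1}$ is also an eigenvalue, since $f^*$ is an isometry. Eigenvectors for $\lambda$ and $\lambda^{-1}$ are isotropic, so they span a plane of signature $(1,1)$. Its orthogonal complement is $f^*$-invariant and negative definite.

\begin{definition}
For a K\"ahler form $\omega$ on $M$ and $f\in\Aut(M)$, put $\omega_j=(f^j)^*\omega$. The {\bf degrees} of the iterates of $f$ are the numbers
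$$
m_r(j)=\int_M\omega_j^r\wedge\omega^{n-r},\qquad 0\le r\le n,\quad j\in\Z .
$$
\end{definition}

We write $a_j\asymp b_j$ if $a_j/b_j$ stays between two positive constants.

\begin{lemma}\label{lem:growth}
Let $f$ be a hyperbolic automorphism of a hyperk\"ahler manifold, and let $1\le r\le n-1$. Then
$$
m_r(j)\asymp\mu^{|j|},\qquad\text{where }\mu=\lambda^{\min(r,n-r)}>1 .
$$
\end{lemma}

\begin{proof}
Scale $\omega$ so that $q(\omega,\omega)=1$. Write $[\omega]=v_++v_-+w$, where $f^*v_\pm=\lambda^{\pm1}v_\pm$ and $w$ lies in the negative definite complement. Put $a=q(v_+,v_-)$ and $b=-q(w,w)\ge0$, so that $2a-b=1$ and $a>0$. Then
$$
y_j:=q(\omega,\omega_j)=a(\lambda^j+\lambda^{-j})+q\big(w,(f^j)^*w\big).
$$
By Cauchy-Schwarz the last term has absolute value at most $b$. Hence $y_j\ge1$ and $y_j\asymp\lambda^{|j|}$. Now \eqref{eq:fujiki} gives
$$
\int_M(\omega+x\omega_j)^n=c\,(1+2y_jx+x^2)^{n/2},\qquad x\in\R .
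$$
On the left, the coefficient of $x^r$ is $\binom nr m_r(j)$. On the right, it is a polynomial in $y_j$ of degree exactly $\min(r,n-r)$, with non-negative coefficients which do not depend on $j$.
\end{proof}

\section{Suspensions and positivity}\label{sec:susp}

\subsection{Toric suspensions}

\begin{definition}
Let $\Gamma\subset\C^l$ be a lattice of rank $2l$, and let $\gamma\mapsto f_\gamma$ be a homomorphism $\Gamma\to\Aut(M)$. The associated {\bf toric suspension} is the quotient $S$ of $M\times\C^l$ by the maps
$$
\varphi_\gamma(x,z)=(f_\gamma(x),z+\gamma),\qquad\gamma\in\Gamma .
$$
When $\Gamma=\Z+i\Z$, $f_1=f$ and $f_i=\operatorname{Id}$, we write $S=S(f)$.
\end{definition}

We identify forms on $S$ with $\Gamma$-invariant forms on $M\times\C^l$. Forms on either factor are pulled back to the product without change of notation. On $\C$ we write $z=t+is$. We normalize $dd^c=2i\partial\bar\partial$, so that $dd^cu=\Delta u\,dt\wedge ds$ for a function $u$ on $\C$.

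\subsection{Positive forms and currents}

We follow \cite[Chapter III]{Dem}.

\begin{definition}
A real $(k,k)$-form is {\bf weakly positive} if it is non-negative on every complex $k$-plane in the tangent bundle. It is {\bf strictly weakly positive} if it is positive on every such plane. A real current is {\bf strongly positive} if it is non-negative on all weakly positive test forms of complementary bidegree.\footnote{This is the standard notion, recalled in \cite{FGV} just before Definition 5.5. Read literally, that definition would ask for strict positivity on every non-zero decomposable test form. This is not the sense used there, since the currents of \cite{FGV} vanish on forms divisible by $dt\wedge ds$.}
\end{definition}

Two facts from linear algebra will be used.

\begin{description}
\item[(i)] If $U$ is a weakly positive $(k,k)$-form and $h$ is a Hermitian form on an $n$-fold, then $h^{n-k}\wedge U\ge0$. Indeed, after diagonalizing $h$, this product is a positive combination of the values of $U$ on the coordinate $k$-planes.
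\item[(ii)] In dimension $m\ge2$, a smooth real $(m-1,m-1)$-form $\Psi$ with $\Psi\wedge i\xi\wedge\bar\xi>0$ for all non-zero $(1,0)$-covectors $\xi$ equals $h^{m-1}$ for a smooth Hermitian form $h$ \cite{Mic}. Indeed, on positive definite matrices the map $h\mapsto h^{m-1}$ is $A\mapsto\det(A)A^{-1}$ up to a constant, and this map has a smooth inverse.
\end{description}

\section{Balanced metrics on toric suspensions}\label{sec:bal}

\begin{definition}
A Hermitian form $h$ on a complex $m$-fold is {\bf balanced} if $d(h^{m-1})=0$.
\end{definition}

The case $l=1$ of the next statement is \cite[Theorem 4.2]{FGV}. As in \cite{Fei}, the proof exploits the fact that a cut-off function on the base does no harm once it is multiplied by a volume form of the base.

\begin{theorem}
Suppose that $M$ is balanced and that all the $f_\gamma$ preserve a volume form $V>0$. Then the toric suspension $S$ is balanced.
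\end{theorem}

\begin{proof}
Let $h$ be a balanced form on $M$, and let $\kappa$ be the flat K\"ahler form on $\C^l$. Choose a smooth compactly supported function $\rho\ge0$ on $\C^l$ which is positive on a fundamental domain of $\Gamma$. Put
$$
\Psi=V\wedge\kappa^{l-1}+\Phi\wedge\kappa^l,\qquad
\Phi=\sum_{\gamma\in\Gamma}\rho(z+\gamma)\,f_\gamma^*h^{n-1}.
$$
The sum is locally finite and equals $\sum_\gamma\varphi_\gamma^*(\rho\,h^{n-1})$, so $\Psi$ is a form on $S$. It is closed because $V$, $\kappa$ and $h^{n-1}$ are closed and $d\rho\wedge\kappa^l=0$. Split a non-zero $(1,0)$-covector as $\xi=\xi'+\xi''$ along $M$ and $\C^l$. Then
$$
\Psi\wedge i\xi\wedge\bar\xi
=V\wedge\kappa^{l-1}\wedge i\xi''\wedge\bar\xi''
+\Phi\wedge i\xi'\wedge\bar\xi'\wedge\kappa^l>0 .
$$
By fact (ii), $\Psi$ is the $(n+l-1)$-th power of a Hermitian form, and this form is balanced.
\end{proof}

\section{Exact positive currents on hyperbolic suspensions}\label{sec:cur}

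\subsection{Pluriclosed metrics and exact currents}

A Hermitian form $h$ is {\bf $k$-pluriclosed} if $dd^c(h^k)=0$. On $S(f)$, which has dimension $n+1$, the case $k=1$ is the pluriclosed condition and the case $k=n-1$ is the astheno-K\"ahler condition. Fino and Vezzoni \cite{FV} conjectured that balanced and pluriclosed metrics can coexist only on K\"ahler manifolds; see \cite{CZ,Kw} for recent progress. Hyperbolic suspensions are one of the classes for which this is known, thanks to the following theorem of \cite{FGV}.

\begin{theorem}\label{thm:main}
Let $f$ be a hyperbolic automorphism of a hyperk\"ahler manifold $M$ of dimension $n$, and let $2\le p\le n$. Then $S(f)$ carries a strongly positive $(p,p)$-current $\beta=dd^c\alpha$. It is non-zero; more precisely, it is positive on every strictly weakly positive test form.
\end{theorem}

The statement in \cite{FGV} has $p\le n-1$. We include $p=n$, which is the case that obstructs pluriclosed metrics.

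\begin{corollary}\label{cor:main}
For $M$ and $f$ as above and $1\le k\le n-1$, no strictly weakly positive $(k,k)$-form on $S(f)$ is $dd^c$-closed. In particular, $S(f)$ has no $k$-pluriclosed metric.
\end{corollary}

The corollary follows from the theorem by pairing with $\beta$. It is quicker to prove it directly, which we do in Subsection \ref{sub:liouville}. The theorem is proved in Subsection \ref{sub:second}.

\subsection{Fibre integrals and Liouville's theorem}\label{sub:liouville}

Fix a K\"ahler form $\omega$ on $M$ and an integer $1\le k\le n-1$, and put $r=n-k$. Let $\pr_*$ denote integration along the fibres of $M\times\C\to\C$. To a real $(k,k)$-form $U$ and a real $(k+1,k+1)$-form $W$ on $S(f)$ we attach functions $I_U$ and $J_W$ on $\C$, defined by
$$
I_U=\pr_*(\omega^r\wedge U),\qquad J_W\,dt\wedge ds=\pr_*(\omega^r\wedge W).
$$
Both are invariant under $z\mapsto z+i$. Since $\omega$ is closed and $\pr_*$ commutes with $\partial$ and $\bar\partial$ by Stokes' theorem, we have
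\begin{equation}\label{eq:laplace}
\Delta I_U=J_{dd^cU}.
\end{equation}

Let $Q=\{t+is: 0\le t,s\le1\}$, and let $\|W\|$ be the supremum norm for a fixed metric on $S(f)$. The next lemma holds for any automorphism of a compact K\"ahler manifold.

\begin{lemma}\label{lem:fibre}
For all $z\in Q$ and $j\in\Z$ the following hold.
\begin{description}
\item[(a)] If $U$ is weakly positive, then $I_U(z+j)\ge0$. If $U$ is strictly weakly positive, then $I_U(z+j)\ge\varepsilon\,m_r(j)$, where $\varepsilon>0$ depends only on $U$.
\item[(b)] $|J_W(z+j)|\le C\,\|W\|\,m_r(j)$, where $C$ does not depend on $W$, $z$ or $j$.
\end{description}
\end{lemma}

\begin{proof}
Let $U_z$ be the restriction of $U$ to $M\times\{z\}$. Invariance of $U$ gives $(f^j)^*U_{z+j}=U_z$. Changing variables by $f^j$, we get
$$
I_U(z+j)=\int_M\omega^r\wedge U_{z+j}=\int_M\omega_j^r\wedge U_z .
$$
If $U$ is strictly weakly positive, then by compactness there is $\varepsilon>0$ such that $U_z-\varepsilon\omega^k$ is weakly positive for all $z\in Q$. Both parts of (a) now follow from fact (i).

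Let $W_z$ be the restriction to $M\times\{z\}$ of the real $(k,k)$-form $W(\partial_t,\partial_s,\,\cdot\,)$. The fields $\partial_t,\partial_s$ are invariant, so in the same way $J_W(z+j)=\int_M\omega_j^r\wedge W_z$. By compactness there is $C$ such that $C\|W\|\omega^k\pm W_z$ are weakly positive for all $W$ and all $z\in Q$. Fact (i) gives (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Suppose that $U$ is strictly weakly positive and $dd^cU=0$. By \eqref{eq:laplace}, $I_U$ is a positive harmonic function on $\C$, hence a constant. By Lemma \ref{lem:fibre}(a),
\begin{equation}\label{eq:bounded}
m_r(j)\le I_U(j)/\varepsilon=I_U(0)/\varepsilon\qquad\text{for all }j\in\Z .
\end{equation}
This contradicts Lemma \ref{lem:growth}.
\end{proof}

\subsection{Second differences and the construction of the currents}\label{sub:second}

\begin{proof}[Proof of Theorem \ref{thm:main}]
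Take $r=p-1$ and $k=n-r$, and let $\mu>1$ be as in Lemma \ref{lem:growth}. For each integer $N\ge1$, define a real $(r,r)$-current $\alpha_N$ on $S(f)$ by
$$
\langle\alpha_N,W\rangle=\mu^{-N}\int_{-N}^{N}\int_0^1(N-|t|)\,J_W(t+is)\,ds\,dt .
$$
Cut the domain into the squares $Q+j$. Lemmas \ref{lem:fibre}(b) and \ref{lem:growth} give, with $C'$ independent of $N$ and $W$,
$$
|\langle\alpha_N,W\rangle|
\le C'\|W\|\sum_{|j|\le N}(N-|j|+1)\,\mu^{|j|-N}
\le 2C'\|W\|\sum_{\nu\ge0}(\nu+1)\mu^{-\nu}.
$$
The last series converges. By the Banach-Alaoglu theorem, a subsequence of the $\alpha_N$ converges weakly to a current $\alpha$. Put $\beta=dd^c\alpha$.

Let $U$ be a real $(k,k)$-form on $S(f)$, and set $F(t)=\int_0^1I_U(t+is)\,ds$. By \eqref{eq:laplace} and periodicity in $s$, we have $F''(t)=\int_0^1J_{dd^cU}(t+is)\,ds$. Integration by parts gives
$$
\langle\alpha_N,dd^cU\rangle
=\mu^{-N}\int_{-N}^N(N-|t|)\,F''(t)\,dt
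=\frac{F(N)-2F(0)+F(-N)}{\mu^N}.
$$
The term $F(0)$ disappears in the limit. Thus, along the subsequence,
$$
\langle\beta,U\rangle=\langle\alpha,dd^cU\rangle=\lim\frac{F(N)+F(-N)}{\mu^N}.
$$
If $U$ is weakly positive, then $F\ge0$, so $\langle\beta,U\rangle\ge0$. If $U$ is strictly weakly positive, then $F(\pm N)\ge\varepsilon\,m_r(\pm N)\asymp\mu^N$ by Lemmas \ref{lem:fibre}(a) and \ref{lem:growth}, so $\langle\beta,U\rangle>0$.
\end{proof}

\section{Suspensions of other K\"ahler manifolds}\label{sec:other}

The proof of \eqref{eq:bounded} uses neither the hyperk\"ahler structure nor exponential growth. We record a consequence, which is not needed above. It relies on the Khovanskii-Teissier inequalities for K\"ahler classes \cite{Gr}: for any two K\"ahler forms $\omega,\omega'$ on $M$, the sequence $r\mapsto\log\int_M(\omega')^r\wedge\omega^{n-r}$, $0\le r\le n$, is concave.

\begin{proposition}
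Let $f$ be an automorphism of a compact K\"ahler manifold $M$, and suppose that the operators $(f^j)^*$, $j\in\Z$, are unbounded on $H^{1,1}(M,\R)$. Then the conclusion of Corollary \ref{cor:main} holds for $S(f)$.
\end{proposition}

\begin{proof}
Otherwise, by \eqref{eq:bounded}, $m_r(j)$ is bounded for some $1\le r\le n-1$. Concavity gives
$$
m_r(j)\ge m_1(j)^{\theta}\,m_n(j)^{1-\theta},\qquad\theta=\frac{n-r}{n-1}>0 .
$$
Since $m_n(j)=\int_M\omega^n$, the sequence $m_1(j)$ is bounded too. Let $\eta$ and $\zeta$ be closed real forms of bidegrees $(1,1)$ and $(n-1,n-1)$. Choose $C$ such that $C\omega\pm\eta$ and $C\omega^{n-1}\pm\zeta$ are positive. Then $\big|\int_M(f^j)^*\eta\wedge\zeta\big|\le C^2m_1(j)$. By Poincar\'e duality the operators $(f^j)^*$ are bounded on $H^{1,1}(M,\R)$, contrary to the assumption.
\end{proof}

\begin{remark}
The proposition applies to the Calabi-Yau hyperbolic suspensions of \cite[Section 5.1]{FGV}. It also applies to parabolic automorphisms of hyperk\"ahler manifolds, whose iterates are unbounded on $H^{1,1}(M,\R)$ although all their eigenvalues there have modulus one.
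\end{remark}

\end{document}
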